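# Direct and inverse theorems for Jacobi and doubling weights, uniformly in the exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matching direct and inverse theorems for polynomial approximation in $L_p$, $0<p\le\infty$, with the weight $(1-x)^\alpha(1+x)^\beta$. The constants are independent of $\alpha,\beta\ge0$, and the usual step $1/n$ is replaced by the optimal step, of order $1/\sqrt{n(n+\alpha+\beta)}$. The results extend to all $\alpha,\beta>-1/p$. They include estimates for derivatives and the sharp Jackson and Marchaud inequalities. We also prove matching theorems for every doubling measure, answering a question of Kopotun.

## 1. Introduction

Let $w_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta$ and $\varphi(x)=\sqrt{1-x^2}$. Let $\Pi_n$ be the space of polynomials of degree $<n$. All functions are real. Put
$$\|f\|_{\alpha,\beta}=\|w_{\alpha,\beta}f\|_{L_p[-1,1]},\qquad E_n(f)_{\alpha,\beta}=\inf_{P\in\Pi_n}\|f-P\|_{\alpha,\beta}.$$
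Fix $k\in\mathbb N$. For $h>0$ let $D_h$ be the set of $y\in(-1,1)$ for which all the nodes
$$u_i=y+(k/2-i)h\varphi(y),\qquad 0\le i\le k,$$
lie in $[-1,1]$. Write $\Delta^k_{h\varphi}f(y)=\sum_i(-1)^i\binom ki f(u_i)$.

### 1.1. Known results

Kopotun, Leviatan and Shevchuk [1, Theorem 1.4] proved that, for $\alpha,\beta\ge0$, $0<p\le\infty$ and $n\ge k$,
$$E_n(f)_{\alpha,\beta}\le C(k,p,\alpha,\beta)\sup_{0<h\le1/n}\big\|(1-u_0)^\alpha(1+u_k)^\beta\,\Delta^k_{h\varphi}f\big\|_{L_p(D_h)}.\tag{1.1}$$
They also gave matching inverse theorems and, for $p\ge1$ and $\alpha,\beta\ge-r/2$, versions for $f^{(r)}$. For a negative exponent the supremum in (1.1) can be infinite [2]. For $1<p<\infty$ the strongest known forms are the sharp Marchaud inequality of Dai and Ditzian [7] and the sharp Jackson inequality of Dai, Ditzian and Tikhonov [8]; see also [3].

Kopotun [4] proved matching theorems for doubling weights that have finitely many zeros and singularities and vary slowly elsewhere. This class contains all Jacobi weights. His moduli include errors of local best approximation at the exceptional points. For general doubling weights, the theorems of Mastroianni and Totik [6] and Kopotun [5] replace the weight by an average depending on $n$. The introduction of [4] asks whether matching theorems hold for a general doubling weight itself.

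In all these results the constants depend on $\alpha,\beta$. So do the explicit Jacobi heat kernel constants in [13]. Estimates uniform in the exponents are known for related problems:

- the Bernstein inequality in $L_2$ [9];
- Bernstein inequalities for polynomials with restricted zeros [10];
- pointwise bounds for Jacobi polynomials [11, 12].

### 1.2. New results

We work in two settings. In both, $a,b\ge0$ and
$$w=w_{a,b},\qquad \lambda_n=\sqrt{n(n+2a+2b)},\qquad \|f\|=\|wf\|_{L_p(\mu)},\qquad E_n(f)=\inf_{P\in\Pi_n}\|f-P\|.$$
We also put
$$\Sigma_q(f,n)=\Big(\sum_{m=k}^n\frac1m\Big(\frac{\lambda_m}{\lambda_n}\Big)^{kq}E_m(f)^q\Big)^{1/q}.$$

**Setting (J).** Let $0<p\le\infty$, $0<\varepsilon\le1$ and $\alpha,\beta\ge-(1-\varepsilon)/p$. Take $a=\max(\alpha,0)$, $b=\max(\beta,0)$ and $d\mu=v\,dx$, where $v=(w_{\alpha,\beta}/w)^p$ (and $v=1$ if $p=\infty$). Then $\|f\|=\|f\|_{\alpha,\beta}$. Define
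$$W_h(y)=\min_i w(u_i)\cdot\max_i\frac{w_{\alpha,\beta}}{w}(u_i),$$
$$\omega_k(f,t)_{\alpha,\beta}=\Big(\frac1t\int_0^t\!\!\int_{D_h}|W_h\Delta^k_{h\varphi}f|^p\,dy\,dh\Big)^{1/p},\qquad \bar\omega_k(f,t)_{\alpha,\beta}=\sup_{0<h\le t}\|W_h\Delta^k_{h\varphi}f\|_{L_p(D_h)}.$$
For $p=\infty$ put $\omega_k=\bar\omega_k$.

**Theorem 1.** *In setting (J), let $\|f\|<\infty$, $n\ge k$, $K\ge1$ and $1/K\le t\lambda_n\le K$. The following hold with constants depending only on $k,p,\varepsilon,K$ (and $r$ in (c)).*

*(a) For $0<p\le\infty$,*
$$c\,E_n(f)\le\omega_k(f,t)_{\alpha,\beta}\le C\,\Sigma_{\min(p,1)}(f,n).$$

*(b) For $1<p<\infty$,*
$$c\,\Sigma_{\max(p,2)}(f,n)\le\omega_k(f,t)_{\alpha,\beta}\le C\,\Sigma_{\min(p,2)}(f,n).$$

*(c) Let $1\le p\le\infty$, $r\in\mathbb N$ and $n\ge k+r$. If $f^{(r-1)}$ is locally absolutely continuous and $\|\varphi^rf^{(r)}\|<\infty$, then*
$$c\,\lambda_n^rE_n(f)\le\omega_k(f^{(r)},t)_{\alpha+r/2,\beta+r/2}\le C\sum_{m\ge k+r}\min\Big(1,\frac{\lambda_m}{\lambda_n}\Big)^k\frac{\lambda_m^rE_m(f)}m.$$
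*Convergence of the series implies these hypotheses, after a change of $f$ on a null set.*

*Whenever both exponents of the modulus are nonnegative, $\omega_k$ may be replaced by $\bar\omega_k$.*

In particular, for all $\alpha,\beta\ge0$ and $n\ge k$,
$$E_n(f)_{\alpha,\beta}\le C(k,p)\;\bar\omega_k\Big(f,\frac1{\sqrt{n(n+2\alpha+2\beta)}}\Big)_{\alpha,\beta}.$$

If $kh\le1$, all nodes are at distance at least $1/2$ from one of the endpoints. Hence $W_h$ is comparable to the weight in (1.1), with constants depending on $\alpha,\beta$. So Theorem 1 contains the direct and inverse theorems of [1], and extends them to all $\alpha,\beta>-1/p$ for the averaged modulus of [1].

**Setting (D).** Let $0<p<\infty$, let $a,b\ge0$ be arbitrary, and let $\mu$ be any doubling measure on $[-1,1]$. That is, $\mu$ is finite and nonzero, and $\mu(2I\cap[-1,1])\le C_\mu\,\mu(I)$ for all intervals $I\subset[-1,1]$. It may be singular.

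Put $B(x,t)=\{z\in[-1,1]:|\arccos z-\arccos x|\le t\}$. We use the normalized divided difference
$$\nabla f(x_0,\dots,x_k)=\frac{\sum_ic_if(x_i)}{\sum_i|c_i|},\qquad c_i=\prod_{j\ne i}(x_i-x_j)^{-1},$$
taken to be $0$ if two nodes coincide. For equally spaced nodes it is $\pm2^{-k}$ times the $k$th difference. Define
$$\Omega_k(f,t)^p=\int\frac1{\mu(B(x_0,t))^k}\int_{B(x_0,t)^k}\big|\min_iw(x_i)\,\nabla f(x_0,\dots,x_k)\big|^p\,d\mu(x_1)\cdots d\mu(x_k)\,d\mu(x_0).$$

**Theorem 2.** *In setting (D), if $\|f\|<\infty$, $n\ge k$ and $1/K\le t\lambda_n\le K$, then*
$$c\,E_n(f)\le\Omega_k(f,t)\le C\,\Sigma_{\min(p,1)}(f,n),$$
*with constants depending only on $k,p,K,C_\mu$.*

For $a=b=0$ we have $w=1$ and $\lambda_n=n$. This case answers the question in [4].

The next proposition shows that the step is optimal and that the weight in (1.1) had to be changed.

**Proposition 3.** *(i) In setting (J), for every $n\ge k$ there is $f$ with $E_n(f)>0$ and*
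$$\omega_k(f,t)_{\alpha,\beta}\le C(k,p,\varepsilon)(t\lambda_n)^kE_n(f),\qquad 0<t\le1/\lambda_n.$$
*For this $f$, all the quantities in Theorem 1(a),(b) are comparable.*

*(ii) For $\alpha=\beta\ge1$, the best constant in (1.1) is at least $c(k,p)\,\alpha^{k/2}$.*

To my knowledge, both the uniformity in Theorem 1 and the treatment of arbitrary doubling measures in Theorem 2 are new.

The proofs adapt several known devices: finite propagation speed [14], Peetre's maximal function (used for doubling weights in [15]), polynomial approximation of step functions [16], extrapolation towards an endpoint [1], and Littlewood–Paley theory [7, 8]. Uniformity comes from the kernel bound in Lemma 7 and from an absorption argument on the region where $w$ changes rapidly.

## 2. Preliminaries

Constants depend only on the parameters allowed in the theorems, never on $a,b$. We write $\mathcal M(f,t)$ for any of the moduli in Theorems 1 and 2. Arguments are written for $p<\infty$. Unless stated otherwise, for $p=\infty$ one replaces sums and integrals of $p$th powers by essential suprema.

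We identify $x=\cos\theta$ with $\theta\in[0,\pi]$. A prime denotes $d/dx$, and $\partial=d/d\theta$. For an interval $I$, $|I|$ is its length in $x$ and $\ell(I)$ its length in $\theta$. We write $\langle F\rangle_I=\mu(I)^{-1}\int_IF\,d\mu$. The symbols $\|f\|_I$ and $E_k(f,I)$ refer to the norm $\|\cdot\|$ restricted to $I$.

For $1\le m\le n$,
$$\sqrt{n/m}\le\lambda_n/\lambda_m\le n/m.\tag{2.1}$$
A bounded change of $a,b$ changes $\lambda_n$ by a bounded factor.

If $\theta_c$ is the midpoint of $I$ in the variable $\theta$, then $|I|=2\sin\theta_c\,\sin(\ell(I)/2)$. Hence
$$|I|\asymp\ell(I)\big(\varphi(x)+\ell(I)\big),\qquad x\in I.\tag{2.2}$$
For $I\subset J$ this gives $|J|/|I|\le C(\ell(J)/\ell(I))^2$. By doubling, $\mu(J)/\mu(I)\le C(\ell(J)/\ell(I))^d$ for some $d=d(C_\mu)$. Summing over dyadic annuli, we get
$$\int(1+|\theta-\tau|/t)^{-d-1}\,d\mu(\theta)\le C\mu(B(\tau,t)).\tag{2.3}$$

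For $Q\in\Pi_k$, Markov's inequality shows that $|Q|\ge\frac12\max_I|Q|$ on a subinterval of $I$ of length $c|I|$. Therefore, for $I\subset J$,
$$\max_J|Q|\le C\big(\ell(J)/\ell(I)\big)^{2k}\langle|Q|^p\rangle_I^{1/p}.\tag{2.4}$$

In setting (J) the exponents of $v$ lie in $[-1+\varepsilon,0]$. So $\mu$ is doubling and
$$\mu(I)\le C|I|\inf_Iv,\tag{2.5}$$
with constants depending only on $\varepsilon$.

Let $s=a+b$, $V=-\log w$ and $x_*=\cos\theta_*=(b-a)/s$, with $x_*=0$ if $s=0$. Then
$$\partial V=b\tan\frac\theta2-a\cot\frac\theta2=\frac{s(x_*-x)}{\sin\theta}$$
is nondecreasing in $\theta$. In particular, the minimum of $w$ over an interval is attained at an endpoint.

**Lemma 4.** *There is an interval $I_*$ with $\ell(I_*)=1/\lambda_1$ on which $|\partial V|\le\lambda_1$. Every $\theta$ lies in an interval $I$ with $\ell(I)=1/\lambda_1$ on which $w\ge w(\theta)/e$.*

*Proof.* By symmetry assume $\theta_*\le\pi/2$, and let $I_*=[\theta_*,\theta_*+1/\lambda_1]$. On $I_*$ we have $\theta\le\pi/2+1$, so $\max_{[0,\theta]}\sin\le2\sin\theta$. Thus
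$$0\le\partial V\le2s(\theta-\theta_*)\le2s/\lambda_1\le\lambda_1.$$
For the second claim take $[\theta,\theta+1/\lambda_1]$, $I_*$ or $[\theta-1/\lambda_1,\theta]$, according as $\theta$ lies to the left of $I_*$, in it, or to its right. ∎

**Lemma 5.** *For $y\in D_h$ we have $\frac12\le du_i/dy\le\frac32$ and*
$$h/2\le\arccos u_i-\arccos u_0\le2kh\qquad(1\le i\le k).\tag{2.6}$$
*For $i\ne j$ and measurable $F\ge0$,*
$$\frac1t\int_{t/2}^t\int_{D_h}F(u_i,u_j)\,dy\,dh\le C\int_{-1}^1\frac1{|B(x,2kt)|}\int_{B(x,2kt)}F(x,z)\,dz\,dx.\tag{2.7}$$

*Proof.* We have $kh\varphi(y)/2\le1-|y|\le\varphi(y)^2$. Hence $\varphi(y)\ge kh/2$ and $|du_i/dy-1|\le|y|/(1+|y|)\le\frac12$.

By concavity, $\varphi\le2\varphi(y)$ on $[u_k,u_0]$, and
$$\varphi^2\big(y\pm\sigma kh\varphi(y)/2\big)\ge(1-\sigma)\varphi^2(y),\qquad0\le\sigma\le1.$$
Integrating $1/\varphi$ gives (2.6).

The map $(y,h)\mapsto(u_i,u_j)$ is injective, and its Jacobian has absolute value $|i-j|\varphi(y)$. For $t/2\le h\le t$, (2.2) gives $|B(u_i,2kt)|\le Ct\varphi(y)$. This proves (2.7). ∎

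## 3. Uniform kernel estimates

Let $H=L_2([0,\pi],w^2d\theta)$, and let $p_0,p_1,\dots$ be its orthonormal polynomials in $x$. They are Jacobi polynomials, and
$$Lp_j=\lambda_j^2p_j,\qquad L=-w^{-2}\partial(w^2\partial).$$
For a polynomial $P$, the derivative $\partial P$ vanishes at $0$ and $\pi$, so $\|\partial P\|_H^2=(LP,P)_H$.

Fix an even $\eta\in C^\infty(\mathbb R)$ with $0\le\eta\le1$, $\eta=1$ on $[-\frac12,\frac12]$, and $\eta(z)=0$ for $|z|\ge1$. Put $\psi(z)=\eta(z)-\eta(2z)$.

**Lemma 6.** *For $\Lambda\ge\lambda_1$,*
$$w^2\sum_{\lambda_j\le\Lambda}p_j^2\le C\Lambda,\qquad w^2\sum_{0<\lambda_j\le\Lambda}\lambda_j^{-2}(\partial p_j)^2\le C\Lambda.$$

*Proof.* Let $P$ be in the span of $\{p_j:\lambda_j\le\Lambda\}$, so that $\|\partial P\|_H\le\Lambda\|P\|_H$. By Lemma 4, $\theta$ lies in an interval $I$ with $\ell(I)=1/\Lambda$ on which $w\ge w(\theta)/e$. Since
$$P(\theta)^2\le2\Lambda\int_IP^2d\theta+2\Lambda^{-1}\int_I(\partial P)^2d\theta,$$
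we get $w(\theta)^2P(\theta)^2\le4e^2\Lambda\|P\|_H^2$. The choice $P=\sum_{\lambda_j\le\Lambda}p_j(\theta)p_j$ gives the first bound.

The functions $p_j'/\lambda_j$, $j\ge1$, are the orthonormal polynomials belonging to $w\varphi=w_{a+1/2,b+1/2}$. Their eigenvalues are $(j-1)(j+1+2s)\le\lambda_j^2$, and the first positive one is $3+2s\le4\lambda_1^2$. Apply the first bound to $w\varphi$ and $2\Lambda$. ∎

For an even Schwartz function $\Phi$, the operator $\Phi(\sqrt L/\Lambda)$ on $H$ has kernel
$$\mathcal K_{\Phi,\Lambda}(\theta,\tau)=\sum_j\Phi(\lambda_j/\Lambda)p_j(\theta)p_j(\tau).$$

**Lemma 7.** *For $\Lambda\ge\lambda_1$, $M>0$, $i\in\{0,1\}$ and $\theta,\tau\in(0,\pi)$,*
$$w(\theta)w(\tau)\,|\partial_\tau^i\mathcal K_{\Phi,\Lambda}(\theta,\tau)|\le C\Lambda^{1+i}(1+\Lambda|\theta-\tau|)^{-M}.$$
*Here $C$ depends only on $M$ and on finitely many Schwartz seminorms of $\Phi$.*

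*Proof.* Apply Cauchy–Schwarz and Lemma 6 to the block $\lambda_j\le\Lambda$ and to the blocks $2^{l-1}\Lambda<\lambda_j\le2^l\Lambda$, $l\ge1$. The series converge locally uniformly, and
$$w(\theta)w(\tau)|\partial_\tau^i\mathcal K_{\Phi,\Lambda}|\le C\Lambda^{1+i}\sup_z(1+|z|)^3|\Phi(z)|.\tag{3.1}$$

Next we check finite propagation speed. For a polynomial $P$ let $U(\xi,\cdot)=\int_0^\xi\cos(\sigma\sqrt L)P\,d\sigma$, so that $U_{\xi\xi}=-LU$. For $\kappa\in\mathbb R$ put
$$\mathcal E(\xi)=\int_0^\pi e^{\kappa\theta}\big(U_\xi^2+(\partial U)^2\big)w^2\,d\theta.$$
Integration by parts gives
$$\frac{d\mathcal E}{d\xi}=-2\kappa\int_0^\pi e^{\kappa\theta}U_\xi\,\partial U\,w^2d\theta,$$
so $|d\mathcal E/d\xi|\le|\kappa|\mathcal E$. Hence
$$\int e^{\kappa\theta}|\cos(\xi\sqrt L)P|^2w^2d\theta\le e^{|\kappa\xi|}\int e^{\kappa\theta}P^2w^2d\theta.$$
By density this holds for all $P\in H$. Letting $\kappa\to\pm\infty$ shows that $\cos(\xi\sqrt L)$ enlarges a supporting interval by at most $|\xi|$ on each side.

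Let $R=\Lambda|\theta-\tau|$. By (3.1) we may assume $R\ge1$. Define $\Phi_0$ by $\widehat{\Phi_0}(\xi)=\widehat\Phi(\xi)\eta(2\xi/R)$. Then
$$\Phi_0(\sqrt L/\Lambda)=\frac1{2\pi}\int_{|\xi|\le R/2}\widehat{\Phi_0}(\xi)\cos(\xi\sqrt L/\Lambda)\,d\xi,$$
so $\mathcal K_{\Phi_0,\Lambda}$ vanishes near $(\theta,\tau)$. Also $|(\Phi-\Phi_0)(z)|\le CR^{-M}(1+|z|)^{-3}$. Apply (3.1) to $\Phi-\Phi_0$. ∎

**Lemma 8.** *Let $\nu\in\mathbb N$. Let $I\subset(0,\pi)$ be a closed interval with midpoint $\tau$, such that $\lambda_\nu\ell(I)\asymp1$ and $w\asymp w(\tau)$ on $I$. Let $\chi=\mathbf 1_{[0,\tau]}$. There is $T\in\Pi_\nu$ such that, for every $M>0$ and $\theta\ne\tau$,*
$$w(\theta)|\chi(\theta)-T(\theta)|\le C_M\,w(\tau)(1+\lambda_\nu|\theta-\tau|)^{-M}.$$

*Proof.* Let $T=\eta(\sqrt L/\lambda_\nu)\chi$. For $j\ge1$ the differential equation gives
$$(\chi,p_j)_H=-w(\tau)^2\lambda_j^{-2}\,\partial p_j(\tau).$$
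With $\Lambda_l=2^l\lambda_\nu$ and $\Phi(z)=\psi(z)/z^2$, we therefore have in $H$
$$\chi-T=\sum_{l\ge1}\psi(\sqrt L/\Lambda_l)\chi=-w(\tau)^2\sum_{l\ge1}\Lambda_l^{-2}\,\partial_\tau\mathcal K_{\Phi,\Lambda_l}(\cdot,\tau).$$
By Lemma 7,
$$w(\theta)|\chi-T|(\theta)\le Cw(\tau)\sum_{l\ge1}(1+\Lambda_l|\theta-\tau|)^{-M}$$
almost everywhere, and by continuity for all $\theta\ne\tau$. This proves the claim outside the interior of $I$. In particular, $|T|\le C$ at the endpoints of $I$.

Moreover,
$$\partial T(\theta)=-w(\tau)^2\sum_{j\ge1}\eta(\lambda_j/\lambda_\nu)\lambda_j^{-2}\,\partial p_j(\tau)\,\partial p_j(\theta).$$
Lemma 6 gives $|\partial T|\le C\lambda_\nu$ on $I$. Hence $|T|\le C$ on $I$, which proves the claim there. ∎

## 4. The inverse inequalities

Given $n\ge1$, put $\lambda=\lambda_n$, $\rho=\varphi+1/\lambda$ and $M=k+1+(d+1)/p$. For continuous $G$ let
$$G^*(\theta)=\max_\tau|G(\tau)|(1+\lambda|\theta-\tau|)^{-M}.$$
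Then $G^*(\tau)\le(1+\lambda|\theta-\tau|)^MG^*(\theta)$ for all $\theta,\tau$.

**Lemma 9.** *If $\deg P\le n$, then*
$$\|\rho^j(wP)^*\|_{L_p(\mu)}\le C\|\varphi^jP\|\qquad(0\le j\le k),\tag{4.1}$$
$$\|\varphi^jP^{(j)}\|\le C_j\lambda_n^j\|P\|\qquad(j\ge1).\tag{4.2}$$

*Proof.* Let $G=wP\not\equiv0$. The operator $\eta(\sqrt L/(2\lambda))$ reproduces $P$, so Lemma 7, with exponent $M+2$, gives
$$w|\partial P|\le C\lambda G^*.\tag{4.3}$$

Fix $\theta$, and let $\tau$ attain the maximum defining $G^*(\theta)$. Then
$$G^*(\tau)\le(1+\lambda|\theta-\tau|)^MG^*(\theta)=|G(\tau)|.$$
By Lemma 4, $\tau$ lies in an interval of $\theta$-length $1/\lambda$ on which $w\ge w(\tau)/e$. On that interval (4.3) gives $|\partial P|\le C\lambda|P(\tau)|$. Thus $|G|\ge|G(\tau)|/(2e)$ on a subinterval of $\theta$-length $c/\lambda$.

Let $I'$ be the middle third of this subinterval. On $I'$ we have $\rho\le C\varphi$. Since $\rho(\theta)\le\rho(\sigma)(1+\lambda|\theta-\sigma|)$, it follows that
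$$\rho(\theta)^jG^*(\theta)\le C(1+\lambda|\theta-\sigma|)^{j-M}|\varphi^jG|(\sigma),\qquad\sigma\in I'.$$
Averaging over $I'$ and using doubling, we obtain
$$\big(\rho^jG^*\big)(\theta)^p\le C\int\frac{|\varphi^jG|(\sigma)^p}{(1+\lambda|\theta-\sigma|)^{d+1}}\,\frac{d\mu(\sigma)}{\mu(B(\sigma,1/\lambda))}.$$
Integration in $d\mu(\theta)$ and (2.3) give (4.1).

Now (4.3) and (4.1) with $j=0$ give (4.2) for $j=1$. Iterate, using the Jacobi weights $w\varphi,w\varphi^2,\dots$ in place of $w$. ∎

**Lemma 10.** *For all $t>0$ we have $\mathcal M(f,t)\le C\|f\|$. If $\deg P\le n$ and $t\lambda_n\le K$, then*
$$\mathcal M(P,t)\le Ct^k\|\varphi^kP^{(k)}\|\le C(t\lambda_n)^k\|P\|.$$

*Proof.* The integrand of $\Omega_k^p$ is at most $\sum_i|wf|^p(x_i)$. By doubling, averaging over $B(\cdot,t)$ is bounded on $L_1(\mu)$. This gives the first claim for $\Omega_k$.

The integrand of $\omega_k^p$ is at most $C\sum_{i,j}|wf|^p(u_i)\,v(u_j)$. For $i=j$, substitute $y\mapsto u_i$ for each fixed $h$. For $i\ne j$, apply (2.7) and (2.5) on each range $2^{-l-1}t\le h\le2^{-l}t$. That range contributes at most $C2^{-l}\|f\|^p$. If $v=1$, only the terms $i=j$ are needed, which covers $\bar\omega_k$.

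For the second claim let $I$ be the convex hull of the nodes. Then $\ell(I)\le2kt$, and $|I|\le Ct\rho(x)$ for all $x\in I$ by (2.2). By the mean value theorem for divided differences, $|\Delta^k_{h\varphi}P|$ and $|\nabla P|$ are at most $|I|^k|P^{(k)}(\xi)|$ for some $\xi\in I$. The minimum of $w$ over the nodes is at most $w(\xi)$. So the product of this minimum and the difference is bounded by
$$Ct^k\rho(x)^k(wP^{(k)})^*(x)\qquad\text{for every }x\in I.$$
For $\Omega_k$ take $x=x_0$. For the other moduli use $\max_jv(u_j)\le\sum_jv(u_j)$, take $x=u_j$ in the $j$th term, and substitute $y\mapsto u_j$. Now apply (4.1) to $P^{(k)}$, and then (4.2). ∎

**Proof of the upper bounds in Theorems 1(a) and 2.** Let $q=\min(p,1)$. Then $\mathcal M(\cdot,t)^q$ is subadditive and vanishes on $\Pi_k$.

Put $n_j=2^jk$, and choose $j_0$ with $n_{j_0}\le n<2n_{j_0}$. Let $P_j$ be a best approximation to $f$ from $\Pi_{n_j}$. Apply Lemma 10 to
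$$f=P_0+\sum_{j<j_0}(P_{j+1}-P_j)+(f-P_{j_0}).$$
This gives
$$\mathcal M(f,t)^q\le C\sum_{j=0}^{j_0}(\lambda_{n_j}/\lambda_n)^{kq}E_{n_j}(f)^q.$$
Up to a constant, the term $j=0$ is the term $m=k$ of $\Sigma_q^q$. By (2.1) and monotonicity of $E_m$, a term $j\ge1$ is at most a constant times the sum of the terms $n_{j-1}<m\le n_j$. ∎

## 5. The direct inequalities

### 5.1. A partition adapted to the weight

Let $\delta=1/(8kK\lambda_n)$, so that $8k\delta\le t\le C\delta$. Let $A\ge1$ be a constant, to be chosen in §5.3. The set
$$\{\theta\in[\delta/5,\pi-\delta/5]:|\partial V(\theta)|\le A/\delta\}$$
is an interval. It contains $I_*\cap[\delta/5,\pi-\delta/5]$, so its length exceeds $2k\delta$.

Divide it into consecutive intervals $I_1,\dots,I_{N-1}$ of equal $\theta$-length in $[2k\delta,4k\delta]$. We call them *inner cells*. Let $I_0\ni0$ and $I_N\ni\pi$ be the two remaining intervals. Put $J_j=I_{j-1}\cup I_j$ for $1\le j\le N$.

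On an inner cell, or a union of two adjacent inner cells, each of $w$, $1-x$ and $1+x$ varies by a bounded factor. The same is then true of $\varphi$ and, in setting (J), of $v$. By monotonicity of $\partial V$,
$$\partial V\le A/\delta\ \text{ on }J_1,\qquad\text{and}\qquad\partial V\le-A/\delta\ \text{ on }I_0\ \text{ if }\ell(I_0)>\delta/5.\tag{5.1}$$

### 5.2. From local to global approximation

**Lemma 11.** *Let $Z=\big(\sum_{j=1}^NE_k(f,J_j)^p\big)^{1/p}$. Then $E_n(f)\le CZ$. There is also $G\in C^\infty[-1,1]$ with*
$$\|f-G\|+t^k\|\varphi^kG^{(k)}\|\le CZ.$$
*The constants may depend on $A$.*

*Proof.* Let $Q_j\in\Pi_k$ be a best approximation to $f$ on $J_j$. For $1\le j<N$ let $\tau_j$ be the midpoint of $I_j$ in the variable $\theta$, and put
$$\chi_j=\mathbf 1_{[0,\tau_j]},\qquad R_j=Q_j-Q_{j+1},\qquad A_j=\langle|wR_j|^p\rangle_{I_j}^{1/p}.$$
Since $I_j\subset J_j\cap J_{j+1}$, we have $\sum_jA_j^p\mu(I_j)\le CZ^p$.

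The function $S=Q_N+\sum_jR_j\chi_j$ equals $Q_j$ on $(\tau_{j-1},\tau_j)\subset J_j$, where $\tau_0=0$ and $\tau_N=\pi$. Doubling measures have no atoms, so $\|f-S\|\le Z$.

Let $\nu=n-k+1$. By (2.1), $\lambda_\nu\asymp1/\delta$. Let $T_j\in\Pi_\nu$ be given by Lemma 8 for $I_j$, and put
$$P=Q_N+\sum_jR_jT_j\in\Pi_n.$$
Write $\kappa_j=(1+|\theta-\tau_j|/\delta)^{-1}$, so that $\sum_j\kappa_j^2\le C$. By (2.4), $w(\tau_j)|R_j|\le CA_j\kappa_j^{-2k}$. Lemma 8, with exponent $2k+2+(d+1)/p$, now gives
$$w|S-P|\le C\sum_jA_j\kappa_j^{2+(d+1)/p}\le C\max_jA_j\kappa_j^{(d+1)/p}.$$
By (2.3), $\|S-P\|^p\le C\sum_jA_j^p\mu(I_j)\le CZ^p$. This proves the first claim.

To obtain $G$, replace each $\chi_j$ in $S$ by a smooth function that equals $\chi_j$ outside $I_j$ and has $i$th derivative $O(|I_j|^{-i})$ for $0\le i\le k$. On $I_0\cup I_N$ we have $G=S$ and $G^{(k)}=0$. On an inner cell $I_j$ we have $|I_j|\asymp t\varphi$, so Markov's inequality and (2.4) give
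$$w|G-S|+t^kw\varphi^k|G^{(k)}|\le CA_j.$$
Summation over $j$ proves the second claim. ∎

### 5.3. The modulus controls local approximation

**Lemma 12.** *For a suitable constant $A$, we have $Z\le C\mathcal M(f,t)$.*

Lemmas 11 and 12 together give the lower bounds in Theorems 1(a) and 2.

*Proof.* Since $\omega_k\le\bar\omega_k$, it suffices to treat $\omega_k$ and $\Omega_k$.

For $\Omega_k$ we use the following observation. Let $U\subset J$ be intervals with $\ell(J)\le2\ell(U)$. Cut $U$ into $2k$ pieces of equal $\theta$-length, and let $x_i$ lie in the $2i$th piece, $1\le i\le k$. By (2.2), $|x_i-x_j|\ge c|J|$ for $i\ne j$. So the Lagrange fundamental polynomials $\zeta_i$ of these nodes are bounded by $C$ on $J$. Since $\zeta_i(x_0)=-c_i/c_0$,
$$\Big|g(x_0)-\sum_{i=1}^k\zeta_i(x_0)g(x_i)\Big|\le C|\nabla g(x_0,\dots,x_k)|\tag{5.2}$$
for every function $g$ and every $x_0\in J$. If also $\delta\le\ell(J)\le t$, then each piece lies in $B(x_0,t)$ and has comparable $\mu$-measure.

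*Step 1: inner cells.* Let $J$ be an inner cell or a union of two adjacent inner cells. We show that $E_k(f,J)^p$ is at most a constant times the part of the integral defining $\mathcal M(f,t)^p$ in which all nodes lie in $J$.

For $\Omega_k$, apply (5.2) with $U=J$ and $g=f$. Multiply by $w(x_0)$, which is at most $C\min_iw(x_i)$. Then integrate the $p$th power over $x_0\in J$ and average over $x_1,\dots,x_k$ in their pieces.

For $\omega_k$, we use the classical Whitney inequality in averaged form (see [18, Theorem 7.1 and Lemma 7.2] and [1, §3]). It states that, for $0<\sigma_0\le|J|/k$,
$$\inf_{Q\in\Pi_k}\int_J|f-Q|^pdx\le\frac C{\sigma_0}\int_0^{\sigma_0}\!\!\int|\Delta_\sigma^kf(y)|^p\,dy\,d\sigma.$$
Here $\Delta^k_\sigma$ is the symmetric difference with step $\sigma$, all its nodes are required to lie in $J$, and $C$ depends only on $k$, $p$ and an upper bound for $|J|/\sigma_0$. For $p=\infty$ the right side is a joint essential supremum; this case follows from the continuous case by mollification.

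Take $\sigma_0=\delta\min_J\varphi\asymp|J|$, and substitute $\sigma=h\varphi(y)$. Then $h\le\delta$, and the weights are comparable to constants on $J$. The claim follows.

By bounded overlap,
$$E_k(f,I_1)^p+E_k(f,I_{N-1})^p+\sum_{j=2}^{N-1}E_k(f,J_j)^p\le C\mathcal M(f,t)^p.\tag{5.3}$$

*Step 2: extrapolation.* By symmetry it remains to estimate $E_k(f,J_1)$. Let $Q\in\Pi_k$ be a best approximation to $f$ on $I_1$, and let $g=f-Q$. For $\theta\in I_0$ put
$$U_\theta=[\theta+\delta/4,\ \theta+2k\delta]\subset J_1.$$
By (5.1), for $\sigma\in U_\theta$,
$$w(\theta)\le e^{2kA}w(\sigma),\qquad\text{and}\qquad w(\theta)\le e^{-A/4}w(\sigma)\ \text{ if }\sigma\in I_0.\tag{5.4}$$
For the second inequality, note that $\sigma\in U_\theta\cap I_0$ forces $\ell(I_0)\ge\delta/4$.

We claim that
$$\|g\|_{I_0}^p\le C_A\,\mathcal M(f,t)^p+C_0\int_{I_0}w(\theta)^p\langle|g|^p\rangle_{U_\theta}\,d\mu(\theta),\tag{5.5}$$
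where $C_0$ does not depend on $A$.

For $\Omega_k$, apply (5.2) with $x_0=\cos\theta$, $U=U_\theta$ and $J=[\theta,\theta+2k\delta]$. Since $\nabla g=\nabla f$,
$$|g(x_0)|^p\le C|\nabla f|^p+C\sum_{i=1}^k|g(x_i)|^p.$$
Average over the nodes and integrate against $w(\theta)^pd\mu(\theta)$. Using (5.4) in the term with $\nabla f$ gives (5.5).

For $\omega_k$, let $\delta/2\le h\le\delta$. As $y$ runs through $D_h$, the node $u_0$ covers the $\theta$-interval $[0,\pi-2k\delta]$, by (2.6). This interval contains $I_0$. If $u_0=\cos\theta$ with $\theta\in I_0$, then $u_1,\dots,u_k\in U_\theta$, again by (2.6). Multiply
$$|g(u_0)|^p\le C|\Delta^k_{h\varphi}f(y)|^p+C\sum_{i=1}^k|g(u_i)|^p$$
by $(w^pv)(u_0)$, and integrate with respect to $dy\,dh/\delta$ over $\{\delta/2\le h\le\delta,\ u_0\in I_0\}$.

By Lemma 5, the left side is at least $\frac13\|g\|_{I_0}^p$. By (5.4), the first term on the right is at most $C_A\omega_k(f,t)^p$. By (2.7), the other terms are at most
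$$C\int_{I_0}w(\theta)^p\,\frac1{|U_\theta|}\int_{U_\theta}|g|^p\,dx\;d\mu(\theta).$$
Finally, $1/|U_\theta|\le Cv(x)/\mu(U_\theta)$ on $U_\theta$ by (2.5). This proves (5.5).

*Step 3: absorption.* If $\sigma\in U_\theta$, then $\theta\in B(\sigma,2k\delta)$ and $\mu(U_\theta)\ge c\mu(B(\sigma,2k\delta))$. So (5.4), (5.5) and Fubini's theorem give
$$\|g\|_{I_0}^p\le C_A\,\mathcal M(f,t)^p+C_1e^{-Ap/4}\|g\|_{I_0}^p+C_A\|g\|_{I_1}^p,$$
with $C_1$ independent of $A$. Choose $A$ so that $C_1e^{-Ap/4}\le\frac12$. (For $p=\infty$ the corresponding coefficient is $2^ke^{-A/4}$.) Since $\|g\|<\infty$, the middle term can be absorbed into the left side. By (5.3),
$$E_k(f,J_1)\le\|g\|_{J_1}\le C\mathcal M(f,t).\qquad∎$$

Theorems 1(a) and 2 are now proved.

## 6. Derivatives

**Lemma 13.** *In setting (J), let $1\le p\le\infty$ and $n\ge r\ge1$. Suppose that $f^{(r-1)}$ is locally absolutely continuous and $\|\varphi^rf^{(r)}\|<\infty$. Then $\|f\|<\infty$ and*
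$$E_n(f)\le C\lambda_n^{-r}E_{n-r}(f^{(r)})_{\alpha+r/2,\beta+r/2},$$
*where $\Pi_0=\{0\}$.*

*Proof.* It suffices to prove $E_n(f)\le C\lambda_n^{-1}\|\partial f\|$. One then subtracts a polynomial from $f$ and iterates.

Use the partition of §5.1 with $k=K=A=1$. By Lemma 11, it is enough to show that
$$E_1(f,J_j)\le C\delta\|\partial f\|_{J_j}\qquad(1\le j\le N).$$
These bounds also give $\|f\|<\infty$. For $2\le j\le N-1$ they follow from the ordinary Poincaré inequality. By symmetry it remains to treat $J_1=[0,\sigma_1]$.

By (5.1), $\partial V\le1/\delta$ on $J_1$, and $\partial V\le-1/\delta$ outside a subset of $J_1$ of length at most $5\delta$. Hence
$$w(\theta)\le Ce^{-(\sigma-\theta)/\delta}w(\sigma),\qquad0\le\theta\le\sigma\le\sigma_1.\tag{6.1}$$
For $p=\infty$ this gives $w|f-f(\sigma_1)|\le C\delta\|\partial f\|_{J_1}$ on $J_1$, as required.

Let $p<\infty$ and $\varrho=w^pv\sin\theta$. By (2.2), (2.5) and $\sigma_1\le\pi-\delta/5$,
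$$\mu\big([\sigma-j\delta,\sigma]\cap[0,\pi]\big)\le Cj^2\delta\,v(\sigma)\sin\sigma\qquad(0<\sigma\le\sigma_1,\ j\ge1).$$
Together with (6.1), this gives $\int_0^\sigma\varrho\,d\theta\le C\delta\varrho(\sigma)$.

For bounded $g\ge0$ let $F(\theta)=\int_\theta^{\sigma_1}g$. By Fubini's theorem,
$$\int_0^{\sigma_1}F^p\varrho=p\int_0^{\sigma_1}(F^{p-1}g)(\sigma)\Big(\int_0^\sigma\varrho\Big)d\sigma\le C\delta\int_0^{\sigma_1}F^{p-1}g\,\varrho.$$
Hölder's inequality gives $\|F\|_{J_1}\le C\delta\|g\|_{J_1}$. Let $g$ increase to $|\partial f|$. ∎

**Proof of Theorem 1(c).** The lower bound follows from Lemma 13 and Theorem 1(a), applied to $f^{(r)}$, the degree $n-r$ and the exponents $\alpha+r/2$, $\beta+r/2$. These shifts change $\lambda_n$ by a bounded factor.

Suppose now that the series converges. Let $n_j=2^j(k+r)$, let $P_j$ be a best approximation to $f$ from $\Pi_{n_j}$, and let $R_j=P_{j+1}-P_j$. By (4.2),
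$$\|\varphi^iR_j^{(i)}\|\le C\lambda_{n_j}^iE_{n_j}(f),\qquad0\le i\le r.$$
These bounds are summable in $j$. So $P_0+\sum_jR_j$ converges to $f$ in the Sobolev space $W_p^r$ on compact subintervals of $(-1,1)$, and $\|\varphi^rf^{(r)}\|<\infty$.

We have $P_0^{(r)}\in\Pi_k$, and Lemma 10 gives
$$\omega_k(R_j^{(r)},t)_{\alpha+r/2,\beta+r/2}\le C\min(1,\lambda_{n_j}/\lambda_n)^k\lambda_{n_j}^rE_{n_j}(f).$$
The same holds for $\bar\omega_k$ when the exponents are nonnegative. Sum over $j$ and compare with the series as in §4. ∎

## 7. The sharp forms for $1<p<\infty$

In this section we split the weight differently. Let
$$a=\max\big(\alpha+\tfrac1{2p},0\big),\qquad b=\max\big(\beta+\tfrac1{2p},0\big),$$
and let $w,L,\lambda_j$ refer to these values. This changes $\lambda_j$ only by a bounded factor. The norm and the moduli remain those of setting (J). Thus
$$\|f\|^p=\int_0^\pi|wf|^pu\,d\theta,\qquad u\asymp\theta^{\gamma_1}+(\pi-\theta)^{\gamma_2},$$
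where $\gamma_1=\min(2p\alpha+1,0)$ and $\gamma_2=\min(2p\beta+1,0)$ lie in $[-1+\varepsilon,0]$.

**Lemma 14.** *Let $\Lambda_l=2^l\Lambda_0$ with $\Lambda_0\ge\lambda_1$. Let $\Phi_l$, $l\ge0$, be real even functions supported in $[-2,2]$ that form a bounded set in $C^\infty$. Suppose that $\Phi_l=0$ on $[-\frac1{10},\frac1{10}]$ for $l\ge1$. Then every finite sum satisfies*
$$\Big\|\sum_l\Phi_l(\sqrt L/\Lambda_l)f\Big\|\le C\|f\|.$$
*The same holds for any other exponents $a,b\ge0$, with $u$ unchanged.*

*Proof.* We follow the method of Duong and McIntosh [17]. The operator
$$T=w\sum_l\Phi_l(\sqrt L/\Lambda_l)\,w^{-1}$$
is self-adjoint and uniformly bounded on $L_2(d\theta)$. By Lemma 7, the kernel of its $l$th term is at most $C\Lambda_l(1+\Lambda_l|\theta-\tau|)^{-2}$ in absolute value.

We first prove weak type $(1,1)$. Let $F\in L_2(d\theta)$ and $\kappa>\|F\|_1/\pi$; smaller $\kappa$ are trivial. The Calderón–Zygmund decomposition gives $F=F_0+\sum_IF_I$, where the intervals $I$ are disjoint, $F_I=F\mathbf 1_I$, and
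$$|F_0|\le\kappa,\qquad\|F_I\|_1\le2\kappa\ell(I),\qquad\sum_I\ell(I)\le\|F\|_1/\kappa.$$
Put $\mathcal A_I=w\,\eta(\ell(I)\sqrt L)\,w^{-1}$ if $\ell(I)\Lambda_0\le1$, and $\mathcal A_I=0$ otherwise.

By Lemma 7, $|\int g\,\mathcal A_IF_I|\le C\kappa\int_IM_{HL}g$, where $M_{HL}$ is the Hardy–Littlewood maximal operator. By duality,
$$\Big\|F_0+\sum_I\mathcal A_IF_I\Big\|_2^2\le C\kappa\|F\|_1.$$
This part of $F$ is handled by the $L_2$ bound.

If $\ell(I)\Lambda_0\le1$, the multipliers of $T(1-\mathcal A_I)$ are $\Phi_l(z)\big(1-\eta(\ell(I)\Lambda_lz)\big)$. They vanish when $\ell(I)\Lambda_l\le\frac14$ and equal $\Phi_l$ when $\ell(I)\Lambda_l\ge10$, so they form a bounded set in $C^\infty$. If $\ell(I)\Lambda_0>1$, the multipliers are the $\Phi_l$ themselves. In both cases Lemma 7 gives
$$\int_{[0,\pi]\setminus3I}|T(1-\mathcal A_I)F_I|\le C\sum_{\ell(I)\Lambda_l>1/4}\frac{\|F_I\|_1}{\ell(I)\Lambda_l}\le C\|F_I\|_1.$$
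Weak type $(1,1)$ follows. By interpolation and duality, $T$ is uniformly bounded on $L_p(d\theta)$.

Summing over $l$ shows that the kernel of $T$ is $O(|\theta-\tau|^{-1})$. Stein's theorem [19] states that an $L_p$-bounded operator with such a kernel is bounded on $L_p(|\theta-\theta_0|^\gamma d\theta)$ for $-1<\gamma<p-1$. Its norm there is controlled by these two bounds, locally uniformly in $\gamma$. Apply this at $\theta_0=0$ and at $\theta_0=\pi$, and add the two inequalities. ∎

**Proof of Theorem 1(b).** Let $q=\min(p,2)$, $q^*=\max(p,2)$ and $\Lambda_l=2^{l+3}\lambda_k$. For $l\ge-3$ let $n_l$ be the least $j$ with $\lambda_j>\Lambda_l$. By (2.1),
$$n_l>k,\qquad\lambda_{n_l}\le2\Lambda_l,\qquad n_{l+1}\le16n_l.$$
Put $Y_0=\eta(\sqrt L/\Lambda_0)$, and $Y_l=\psi(\sqrt L/\Lambda_l)$ for $l\ge1$.

Let $\tilde L$ be the operator belonging to $w\varphi^k$. Then $\tilde Lp_j^{(k)}=(\lambda_j^2-\lambda_k^2)p_j^{(k)}$. Hence, for a polynomial $F$ and $l\ge1$,
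$$(Y_lF)^{(k)}=\Phi_l\big(\sqrt{\tilde L}/\Lambda_l\big)F^{(k)},\qquad\Phi_l(z)=\psi\Big(\sqrt{z^2+\lambda_k^2/\Lambda_l^2}\Big).$$
For $l=0$ the same holds with $\eta$ in place of $\psi$. The $\Phi_l$ form a bounded set in $C^\infty$. They are supported in $\frac15\le|z|\le1$ for $l\ge1$, and in $|z|\le1$ for $l=0$.

Apply Lemma 14 for $\tilde L$ to $\pm\Phi_l$ with random signs. Since $L_p$ has cotype $q^*$,
$$\Big(\sum_l\|\varphi^k(Y_lF)^{(k)}\|^{q^*}\Big)^{1/q^*}\le C\|\varphi^kF^{(k)}\|.\tag{7.1}$$

Next let $g_l=(Y_lf)^{(k)}$. Choose multipliers as in Lemma 14 that equal $1$ on $[\frac15,1]$ for $l\ge1$, and on $[0,1]$ for $l=0$. Within one residue class of $l$ modulo $4$, the $l$th multiplier fixes $g_l$ and annihilates the other $g_{l'}$. So, for finite sums over such a class and any choice of signs, Lemma 14 gives
$$\Big\|\varphi^k\sum g_l\Big\|\le C\Big\|\varphi^k\sum\pm g_l\Big\|.$$
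Since $L_p$ has type $q$, averaging over the signs yields, for every $l_0$,
$$\Big\|\varphi^k\sum_{l\le l_0}g_l\Big\|^q\le C\sum_{l\le l_0}\|\varphi^kg_l\|^q.\tag{7.2}$$

*Upper bound.* After subtracting a polynomial from $\Pi_k$, we may assume $\|f\|=E_k(f)$. Let $l_0\ge0$ be least with $\Lambda_{l_0}\ge2\lambda_n$, and put
$$P=\sum_{l\le l_0}Y_lf=\eta(\sqrt L/\Lambda_{l_0})f.$$
This operator is bounded and reproduces $\Pi_n$, so $\|f-P\|\le CE_n(f)$. For $1\le l\le l_0$, the bounded operator $Y_l$ annihilates $\Pi_{n_{l-2}}$, and $4k<n_{l-2}\le n$. By Lemma 10, (7.2) and (4.2),
$$\mathcal M(f,t)^q\le CE_n(f)^q+C\lambda_n^{-kq}\Big(\lambda_k^{kq}E_k(f)^q+\sum_{l=1}^{l_0}\Lambda_l^{kq}E_{n_{l-2}}(f)^q\Big).$$
The $l$th term is controlled by the terms $n_{l-2}/2\le m\le n_{l-2}$ of $\Sigma_q^q$. These ranges have bounded overlap, because $\lambda_m\asymp\Lambda_l$ on them. The terms with $E_n$ and $E_k$ are controlled by the terms $\max(k,n/2)\le m\le n$ and $m=k$, respectively. This proves the upper bound.

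*Lower bound.* Let $F$ be a polynomial and $l\ge1$. The bounded operator $1-\eta(\sqrt L/\Lambda_{l-2})$ fixes $Y_lF$ and annihilates $\Pi_{n_{l-3}}$. By Lemma 13,
$$\|Y_lF\|\le CE_{n_{l-3}}(Y_lF)\le C\Lambda_l^{-k}\|\varphi^k(Y_lF)^{(k)}\|.$$
Since $\sum_{i\le l}Y_iF\in\Pi_{n_l}$, it follows that for $l\ge0$
$$\Lambda_l^kE_{n_l}(F)\le C\sum_{i>l}2^{(l-i)k}\|\varphi^k(Y_iF)^{(k)}\|.$$
By Young's inequality and (7.1), the $\ell_{q^*}$ norm of the left side is at most $C\|\varphi^kF^{(k)}\|$.

Group the indices $m\ge n_0$ into the ranges $n_l\le m<n_{l+1}$. For the boundedly many $m$ with $k\le m<n_0$, use Lemma 13 directly. We obtain
$$\Sigma_{q^*}(F,n)\le C\lambda_n^{-k}\|\varphi^kF^{(k)}\|.$$
By density this holds for all $F\in C^k[-1,1]$.

Take $F=G$ from Lemma 11. By (2.1), $\sum_{m\le n}m^{-1}(\lambda_m/\lambda_n)^{kq^*}\le C$. Hence, by Lemmas 11 and 12,
$$\Sigma_{q^*}(f,n)\le C\|f-G\|+\Sigma_{q^*}(G,n)\le CZ\le C\,\omega_k(f,t)_{\alpha,\beta}.\qquad∎$$

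## 8. Proof of Proposition 3

(i) Let $f$ be $x^n$ minus a best approximation to $x^n$ from $\Pi_n$. Then $E_m(f)=\|f\|>0$ for all $m\le n$, and Lemma 10 gives the stated bound. By (2.1), $\Sigma_q(f,n)\asymp\|f\|$ for each fixed $q>0$. With Theorem 1(a), this proves the last claim.

(ii) Take $n=k$ and $f=x^k$, and put $z=kh\varphi(y)/2\in[0,1]$. Then $\Delta^k_{h\varphi}f=k!\,(2z/k)^k$, and
$$(1-u_0)(1+u_k)=(1-z)^2-y^2\le(1-z)^2(1-y^2).$$
Since $z^k(1-z)^{2\alpha}\le C\alpha^{-k}$, the supremum in (1.1) is at most
$$C\alpha^{-k}\|w_{\alpha,\alpha}\|_{L_p}\le C\alpha^{-k-1/(2p)}.$$
On the other hand, $w_{\alpha,\alpha}\ge\frac34$ for $|x|\le1/(2\sqrt\alpha)$. Rescaling this interval gives $E_k(f)_{\alpha,\alpha}\ge c\,\alpha^{-k/2-1/(2p)}$. The ratio of the two bounds is $c\,\alpha^{k/2}$. ∎
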